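\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Twisted $1$-forms and transversely Calabi--Yau foliations]{Good minimal models with twisted holomorphic $1$-forms and transversely Calabi--Yau foliations}
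\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Church and Hao--Wang--Zhang proved that a smooth good minimal model with a nowhere vanishing holomorphic $1$-form splits off an abelian variety after a finite \'etale cover. We prove a transverse Beauville--Bogomolov theorem of which this is the simplest case. On a smooth good minimal model, every regular transversely K\"ahler foliation whose normal bundle has $c_1=0$ comes, after a finite \'etale cover, from a simply connected factor with trivial canonical bundle and from the unitary part of the cohomology of an abelian scheme. We also classify the numerically flat subbundles of the cotangent bundle. The abelian schemes which occur need not be isotrivial.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic $1$-forms which are linearly independent at every point define a regular foliation with trivial normal bundle. Popa and Schnell \cite{PS14} proved that a smooth projective variety $X$ with $g$ such forms has $\kappa(X)\leq\dim X-g$. Church \cite{Chu24} and Hao--Wang--Zhang \cite{HWZ24} found the geometric reason: after a finite \'etale cover, a good minimal model of $X$ has an abelian factor of dimension at least $g$. Pietig \cite{Pie26} obtained the analogue for K\"ahler manifolds. The existence of such forms cannot be decided by asking whether $X$ fibers over a circle, as Corr\^ea, Koll\'ar, Schreieder and Wang have shown \cite{CKSW26}.

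The structure theorems just quoted describe foliations whose transverse geometry is that of a complex torus. Tori are only one of the building blocks in the Beauville--Bogomolov decomposition \cite{Bea83}, so one would like to describe all transversely K\"ahler foliations whose normal bundle has vanishing first Chern class. This includes $1$-forms with values in a unitary local system, whose monodromy may be infinite. Such forms are invisible to the Albanese morphism, on which the proofs in \cite{PS14,Chu24,HWZ24,Pie26} rest.

In this article we solve this problem for smooth good minimal models, in every dimension and codimension. Among related results on foliations, Druel \cite{Dru26} describes those of dimension one with projectively flat normal bundle, and Claudon--Touzet \cite{CT} treat negative transverse Ricci curvature. Foliations whose \emph{tangent} bundle is numerically flat are studied in \cite{DPPT24}.

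We work over $\C$. A \emph{fibration} is a surjective morphism of normal projective varieties with connected fibers. A \emph{good minimal model} is a projective variety with terminal singularities and semi-ample canonical divisor. Abelian schemes are projective and may have relative dimension zero. A \emph{subbundle} has locally free quotient. Foliations are holomorphic and regular. A foliation $\cF$ is \emph{transversely K\"ahler} if there is a closed semi-positive $(1,1)$-form whose kernel at every point is $T_\cF$.

The twisted forms in our classification are the following. Let $p\colon\cA\to Y$ be an abelian scheme over a projective variety. By a \emph{unitary part} of $\cA$ we mean a local subsystem $\U\subset R^1p_*\C$ whose stalks are of Hodge type $(1,0)$. A polarization gives it a flat Hermitian metric. A local section $v$ of $\U$ defines a holomorphic function $\ell_v$ on the total space of $\Lie(\cA/Y)$ which is linear on the fibers and locally constant on the period lattice. Hence $d\ell_v$ descends to $\cA$. If $Y$ is smooth and $\beta\colon\U\otimes\cO_Y\to\Omega^1_Y$ is any homomorphism, then the forms
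$$d\ell_v+p^*\beta(v)$$
span a Hermitian flat subbundle $V(\U,\beta)\subset\Omega^1_\cA$, isomorphic to $p^*(\U\otimes\cO_Y)$.

Our main result is the following transverse Beauville--Bogomolov theorem.

\begin{thm}\label{thm:main1}
Let $X$ be a smooth good minimal model and let $\cF$ be a foliation on $X$ with normal bundle $N_\cF$. The following are equivalent.
\begin{itemize}
\item[(i)] $\cF$ is transversely K\"ahler and $c_1(N_\cF)=0$ in $H^2(X,\R)$.
\item[(ii)] There is a finite \'etale cover $Z\times\cA\to X$, where $Z$ is a simply connected smooth projective variety with $K_Z\sim0$ and $\cA$ is an abelian scheme over a smooth projective variety, on which $N_\cF^*$ becomes the subbundle
$$\mathrm{pr}_1^*\Omega^1_Z\oplus\mathrm{pr}_2^*V(\U,\beta)\subset\Omega^1_{Z\times\cA}$$
for some unitary part $\U$ of $\cA$ and some $\beta$.
\end{itemize}
In particular, (i) implies $\kappa(X)\leq\dim\cF$.
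\end{thm}

For the flat part, neither integrability nor a metric has to be assumed. Recall that a vector bundle is \emph{numerically flat} if it and its dual are nef.

\begin{thm}\label{thm:main2}
Let $X$ be a smooth good minimal model and let $V\subset\Omega^1_X$ be a subbundle. The following are equivalent.
\begin{itemize}
\item[(i)] $V$ is numerically flat.
\item[(ii)] $V$ is Hermitian flat.
\item[(iii)] There is a finite \'etale cover $\cA\to X$, where $\cA$ is an abelian scheme over a smooth projective variety, on which $V$ becomes $V(\U,\beta)$ for some unitary part $\U$ and some $\beta$.
\end{itemize}
\end{thm}

When $V$ is trivial, $\U$ lies in the fixed part of $\cA$, and this gives the constant abelian factor of \cite{Chu24,HWZ24}.

There is also a birational statement, in which $X$ may be uniruled. Let $M$ be a good minimal model of the base of the maximal rationally connected fibration of $X$. Then $\pi_1(X)\cong\pi_1(M)$ by \cite[Theorem 5.2]{Kol93} and \cite{Tak03}, so local systems on $X$ may be viewed on $M$.

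\begin{thm}\label{thm:main3}
Let $X$ be a smooth projective variety and let $V\subset\Omega^1_X$ be a Hermitian flat subbundle of rank $g$, with local system $\V$. Suppose that the base of the maximal rationally connected fibration of $X$ has a good minimal model $M$. Then $M$ has a finite \'etale cover which is an abelian scheme $p\colon\cA\to Y$ of relative dimension at least $g$, and on which $\V$ becomes $p^{-1}\U$ for a unitary part $\U$ of $\cA$.

In particular, the eigenvalues of the monodromy of $\V$ are algebraic units.
\end{thm}

Thus a unitary local system which embeds in a cotangent bundle as a subbundle is of geometric origin. The existence of good minimal models has recently been announced \cite{OAI26}. We keep it as a hypothesis and do not use that work.

Infinite monodromy does occur. Take a quartic CM field $K$ and a Hermitian form on $K^2$ of signatures $(1,1)$ and $(2,0)$. A torsion-free arithmetic subgroup of its special unitary group gives a compact Shimura curve $Y$ and a family $p\colon\cA\to Y$ of abelian fourfolds. The local system $R^1p_*\C$ is a sum of four Galois conjugate systems of rank two, with Zariski dense monodromy in $\mathrm{SL}_2$, and one of them is of type $(1,0)$. So the good minimal model $\cA$ has a flat subbundle of rank two in its cotangent bundle. On the other hand, every holomorphic $1$-form on a finite \'etale cover of $\cA$ comes from a curve of genus at least two, and has zeros.

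The hypotheses of Theorem \ref{thm:main1} are needed. A symplectic form on an abelian fourfold induces, on a smooth ample divisor, a foliation by curves with $c_1(N_\cF)=0$. The divisor has ample canonical bundle, so the transverse K\"ahler condition cannot be dropped. The projection $\mathbb{P}(T_Z)\to Z$ for a K3 surface $Z$ shows that the theorem fails for arbitrary projective $X$.

\medskip

\textbf{The idea of the proof of Theorem \ref{thm:main1}.} We choose a Ricci-flat transverse metric and split $N_\cF$ into its flat part and the complement. A transverse form of the Cheeger--Gromoll argument shows that the complement defines a foliation with compact leaves, whose leaf space turns out to be the factor $Z$. For the flat part we prove a twisted Popa--Schnell theorem, using only classical Hodge theory. It shows that the twisted forms stay independent on the fibers of the Iitaka fibration. Their local system therefore lies in a variation of Hodge structure of weight one, from which we obtain the abelian scheme. In both cases the splitting is first found over an open set, and is then extended to $X$ by extending vector fields.

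\section{Twisted forms, abelian schemes and Ricci-flat foliations}

\subsection{Zeros of twisted holomorphic $1$-forms}

We use Hodge theory with coefficients in a Hermitian flat bundle on a compact K\"ahler manifold. Harmonic forms, and in particular holomorphic forms, are $\partial$-closed and $\dbar$-closed. A form of pure type which is closed for both operators and exact for one of them is $\dbar\partial$-exact.

Let $V\subset\Omega^1_X$ be a Hermitian flat subbundle on a smooth projective variety. The inclusion is a holomorphic $1$-form with values in $V^*$. Hence a local flat frame $e_1,\dots,e_g$ of $V$ corresponds to \emph{closed} holomorphic $1$-forms $v_1,\dots,v_g$. For a morphism $\pi\colon W\to X$ from a smooth projective variety, define an operator on forms with values in $\Sym^\bullet\pi^*V$ by
$$\delta(\alpha\otimes P)=\sum_a(\pi^*v_a\wedge\alpha)\otimes\frac{\partial P}{\partial e_a}.$$
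Then $\delta^2=0$, and $\delta$ anticommutes with $\partial$ and $\dbar$.

\begin{lem}\label{lem:division}
Let $k\geq1$, and let $s\in H^0(W,\pi^*\Omega^k_X)$ map to zero in $\pi^*\bigwedge^k(\Omega^1_X/V)$. Then the image $\sigma\in H^0(W,\Omega^k_W)$ of $s$ equals $\delta\tau$ for some $\tau\in H^0(W,\Omega^{k-1}_W\otimes\pi^*V)$.
\end{lem}

\begin{proof}
Consider the complexes with differential $\delta$ and terms
$$\cK_X^{-j}=\Omega_X^{k-j}\otimes\Sym^jV,\qquad \cK_W^{-j}=\Omega_W^{k-j}\otimes\Sym^j\pi^*V\qquad(0\leq j\leq k).$$
Since $V$ is a subbundle, $\cK_X$ is the Koszul resolution of the vector bundle $\bigwedge^k(\Omega^1_X/V)$, and it remains a resolution after pullback. So the class of $s$ in $\mathbb{H}^0(W,\pi^*\cK_X)$ is zero. Applying the morphism $\pi^*\cK_X\to\cK_W$, we see that the class of $\sigma$ in $\mathbb{H}^0(W,\cK_W)$ is zero.

We show that the spectral sequence $E_1^{-j,i}=H^i(W,\cK_W^{-j})\Rightarrow\mathbb{H}^{i-j}(W,\cK_W)$ degenerates at $E_2$, by the argument of Green and Lazarsfeld \cite{GL87}. Represent a class in $E_2$ by a harmonic form $\alpha_0$. Then $\delta\alpha_0$ is $\dbar$-exact and $\partial$-closed, so $\delta\alpha_0=-\dbar\alpha_1$ with $\alpha_1$ being $\partial$-exact. Suppose that $\delta\alpha_{l-1}=-\dbar\alpha_l$ with $\alpha_l$ being $\partial$-exact. Then $\delta\alpha_l$ is $\partial$-exact and $\dbar\delta\alpha_l=\delta^2\alpha_{l-1}=0$, so $\delta\alpha_l=-\dbar\alpha_{l+1}$ with $\alpha_{l+1}$ again $\partial$-exact. The process stops because $\delta$ lowers the symmetric degree, and $\sum\alpha_l$ is a cocycle for $\dbar+\delta$. This proves the degeneration.

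It follows that $E_2^{0,0}=H^0(W,\Omega^k_W)/\delta H^0(W,\Omega_W^{k-1}\otimes\pi^*V)$ injects into $\mathbb{H}^0(W,\cK_W)$, which gives the lemma.
\end{proof}

The next result is the twisted Popa--Schnell theorem. The use of ramified covers follows \cite{PS14} and Villadsen's proof \cite{Vil21} of the untwisted theorem. The last step is Bogomolov's argument for line subsheaves of $\Omega^k$ \cite{Bog78}.

\begin{prop}\label{prop:PS}
Let $X\dashrightarrow R$ be a dominant rational map of smooth projective varieties, and let $s_0,\dots,s_r\in H^0(R,mK_R)$ be nonzero, where $m\geq1$. Let $V\subset\Omega^1_X$ be a Hermitian flat subbundle which, at a general point, lies in the span of the forms $d(s_i/s_0)$. Then $V=0$.
\end{prop}

\begin{proof}
Suppose that $V\neq0$. Then some $s_i/s_0$ is nonconstant. Put $k=\dim R$, let $\nu$ be the pullback to $X$ of a nonzero rational $k$-form on $R$, and let $P\subset\Omega^k_X$ be the saturated invertible subsheaf of which $\nu$ is a rational section. At a general point $\nu$ is divisible by a nonzero element of $V$. So the map $P\to\bigwedge^k(\Omega^1_X/V)$ vanishes generically, hence everywhere.

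Write the pullback of $s_i$ as $\varphi_i\nu^{m}$ with $\varphi_i\in\C(X)$. It is a regular section of $P^{m}$, as one checks outside a subset of codimension two. Choose a generically finite surjective morphism $\pi_1\colon X_1\to X$, with $X_1$ smooth and projective, such that $\varphi_i=y_i^{2m}$ for some $y_i\in\C(X_1)$ and such that the $y_i$ generate an invertible subsheaf $L$ of $\C(X_1)$. The $2m$-th power of $y_iy_j\nu$ is $s_is_j$. Thus $y_iy_j\nu$ is a regular section of $\pi_1^*P$, that is,
$$L^2\cdot\nu\subset\pi_1^*P.$$

The bundle $L$ is globally generated and nontrivial. Let $W\to X_1$ be the cyclic triple cover defined by a general section $b$ of $L^3$. Then $W$ is smooth and connected, and the pullback of $L$ has a section $t$ with $t^3=b$. Let $\pi\colon W\to X$ be the composition. The section $t^2\nu$ of $\pi^*P$ gives a nonzero holomorphic $k$-form $\sigma$ on $W$. By Lemma \ref{lem:division},
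$$\sigma=\delta\tau,\qquad\tau\in H^0(W,\Omega^{k-1}_W\otimes\pi^*V).$$
The Galois group of $W\to X_1$ commutes with $\delta$, so we may assume that it acts on $\tau$ by the same character as on $t^2$. Near the ramification divisor, $\tau$ then has the form $t^2\alpha+t\,dt\wedge\alpha'$, with $\alpha,\alpha'$ pulled back from $X_1$. In particular $\tau$ is divisible by $t$.

Therefore $\tau$ and all the $(y_i/t)\tau$ are global holomorphic forms with values in $\pi^*V$, and they are closed. This gives $d(y_i/t)\wedge\tau=0$, and hence $d(s_i/s_0)\wedge\tau=0$ for every $i$. Write locally $\tau=\sum\tau_a\otimes e_a$. By the hypothesis on $V$ we get $\pi^*v_a\wedge\tau_a=0$ for each $a$. So $\sigma=\delta\tau=0$, a contradiction.
\end{proof}

\subsection{$K$-trivial varieties}

We call a projective variety $F$ \emph{$K$-trivial} if it has canonical singularities and $K_F\sim_\Q0$. We need two known facts about such a variety.

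\begin{itemize}
\item[(a)] The Albanese morphism of $F$ is surjective, and after base change by an isogeny it becomes the projection of a product with $K$-trivial fiber \cite[Theorem 8.3]{Kaw85}. The group $\Aut^0(F)$ is an abelian variety and acts transitively on $\Alb(F)$; see \cite[Theorem 2.8]{HWZ24}.
\item[(b)] Every finite-dimensional complex representation of $\pi_1(F)$ has virtually abelian image. This is \cite[Theorems 5.1 and 7.8]{Cam04} applied to a resolution, which has Kodaira dimension zero and the same fundamental group \cite{Tak03}.
\end{itemize}

\begin{lem}\label{lem:finite}
Let $F$ be $K$-trivial and let $U$ be an irreducible finite-dimensional unitary representation of $\pi_1(F)$. If $H^1(\pi_1(F),U)\neq0$, then $U$ has finite image.
\end{lem}

\begin{proof}
Choose a finite \'etale cover $A\times F'\to F$ with $A$ an abelian variety of maximal dimension. By (a), every finite \'etale cover of $F'$ has first Betti number zero. By (b), the image of $\pi_1(F')$ is then finite, and after a further cover it is trivial.

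Put $\Gamma=\pi_1(A)\times\pi_1(F')$. As $\Gamma$ has finite index, $H^1(\Gamma,U)\neq0$. Now $U|_\Gamma$ is a sum of characters of $\pi_1(A)$, and the nontrivial ones have no cohomology by the K\"unneth formula. Hence $U^\Gamma\neq0$. The invariants of the normal core of $\Gamma$ form a nonzero subrepresentation of $U$, so the normal core acts trivially.
\end{proof}

\subsection{Splitting off an abelian scheme}

We begin with a standard consequence of the negativity lemma.

\begin{lem}\label{lem:nodivisor}
Let $X\dashrightarrow X_1$ be a birational map of projective varieties, where $X$ has canonical singularities, $K_X$ is nef and $X_1$ is smooth. Then the map is an open immersion outside a closed subset of $X$ of codimension at least two.
\end{lem}

\begin{proof}
On a common resolution $a\colon W\to X$, $b\colon W\to X_1$, write $K_W=a^*K_X+E_a=b^*K_{X_1}+E_b$. Then $E_b-E_a$ is $b$-nef and $b_*(E_a-E_b)\geq0$. So $E_a\geq E_b$ by \cite[Lemma 3.39]{KM98}. Every $b$-exceptional divisor occurs in $E_b$ with positive coefficient, and is therefore $a$-exceptional. Thus no divisor of $X$ is contracted.
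\end{proof}

The following proposition extends the splitting in \cite[Theorem 1.1]{HWZ24} from a constant abelian variety to an abelian scheme. For a birational result of this kind, when the fibers are abelian varieties, see \cite[Theorem 6.3]{Kol93}.

\begin{prop}\label{prop:split}
Let $f\colon X\to S$ be a fibration with $K$-trivial general fiber, where $X$ has canonical singularities and $K_X$ is nef. Let $\mathcal{B}\to S$ be an abelian scheme and $u\colon X\to\mathcal{B}$ a surjective $S$-morphism. Then for some $e\geq1$ there is an isomorphism over $\mathcal{B}$
$$X\times_{\mathcal{B},[e]}\mathcal{B}\cong u^{-1}(0)\times_S\mathcal{B},$$
where $[e]$ is multiplication by $e$ and $0$ is the zero section.
\end{prop}

\begin{proof}
Let $\eta$ be the generic point of $S$ and put $G=\Aut^0(X_\eta)$. We apply (a) to the geometric generic fiber, so $G$ is an abelian variety over $\C(S)$. By the rigidity lemma there is a homomorphism $\psi\colon G\to\mathcal{B}_\eta$ with $u(\gamma x)=\psi(\gamma)+u(x)$, and $\psi$ is surjective by (a). Poincar\'e reducibility gives $\iota\colon\mathcal{B}_\eta\to G$ with $\psi\circ\iota=[e]$ for some $e\geq1$.

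Let $X'$ be a connected component of the finite \'etale cover $\{(x,a)\mid u(x)=ea\}$ of $X$, and let $u'\colon X'\to\mathcal{B}$ be the second projection. The formula $b\cdot(x,a)=(\iota(b)x,a+b)$ defines an action of $\mathcal{B}_\eta$ on $X'_\eta$ for which $u'$ is equivariant. With $Y=u'^{-1}(0)$, it follows that $X'_\eta\cong Y_\eta\times_\eta\mathcal{B}_\eta$. Choose a smooth projective model $Y_1\to S$ of $Y_\eta$. Then $X_1=Y_1\times_S\mathcal{B}$ is smooth and birational to $X'$ over $\mathcal{B}$.

We now extend the action. Let $\xi_1,\dots,\xi_d$ be a frame of $\Lie(\mathcal{B}/S)$ over an open set $S_1\subset S$. Translations on $X_1$ turn the $\xi_i$ into vector fields over $S_1$. By Lemma \ref{lem:nodivisor} they give vector fields on $X'|_{S_1}$ outside codimension two, and these extend because $X'$ is normal. The extended fields commute, annihilate functions from $S$, and are $u'$-related to the $\xi_i$, since all this holds on a dense open set.

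Vector fields on a complex space have local flows \cite{Kau65}. Ours are complete because they preserve the compact fibers over $S$. We obtain a holomorphic action of the vector bundle $\Lie(\mathcal{B}/S)$ on $X'$ over $S$. Local sections of the period lattice act trivially over a dense open subset of $S$, hence everywhere. So $\mathcal{B}$ acts on $X'$, and $u'$ is equivariant. The map
$$Y\times_S\mathcal{B}\to X',\qquad(y,b)\mapsto b\cdot y,$$
has inverse $x\mapsto((-u'(x))\cdot x,u'(x))$, and it is algebraic by GAGA. Taking the union over the components $X'$ proves the proposition.
\end{proof}

\subsection{Transversely Ricci-flat foliations}

A transverse K\"ahler form descends to a K\"ahler form on each local leaf space. We call it \emph{Ricci-flat} if these local metrics are. Their Levi-Civita connections pull back to the Chern connection of the normal bundle. A function or form is \emph{basic} if it is locally pulled back from the leaf spaces.

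\begin{lem}\label{lem:ricci}
Let $\cF$ be a transversely K\"ahler foliation on a smooth projective variety $X$, with $c_1(N_\cF)=0$ in $H^2(X,\R)$. Then $\cF$ has a Ricci-flat transverse K\"ahler form.
\end{lem}

\begin{proof}
Let $n=\dim X$ and let $q$ be the codimension of $\cF$. For $q=n$ this is Yau's theorem, so assume $q<n$. By El Kacimi-Alaoui's transverse version of that theorem \cite[\S3.5]{EK90}, it suffices to check that the basic cohomology of degree $2q$ is nonzero and that the transverse Ricci form $\rho$ is exact in the complex of basic forms.

Let $\omega_T$ be the transverse K\"ahler form and $\omega$ a K\"ahler form on $X$. The first condition holds because $\int_X\omega_T^q\wedge\omega^{n-q}>0$. For the second, write $\rho=i\partial\dbar\varphi$ with $\varphi$ a real function on $X$. Since $\rho\wedge\omega_T^q=0$, Stokes' theorem gives
$$\int_Xi\partial\varphi\wedge\dbar\varphi\wedge\omega_T^q\wedge\omega^{n-q-1}=0.$$
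So $\varphi$ is constant along the leaves, that is, basic.
\end{proof}

The next proof adapts the argument of Cheeger and Gromoll \cite{CG71} to the transverse geometry.

\begin{prop}\label{prop:compact}
Let $\cG$ be a foliation on a smooth projective variety $X$ with a Ricci-flat transverse K\"ahler form. Suppose that the pullback of $N_\cG$ to the universal cover $\widetilde X$ has no nonzero parallel section. Then the leaves of $\cG$ are compact, and the leaf space is an orbifold with finite orbifold fundamental group.
\end{prop}

\begin{proof}
Choose a Riemannian metric on $X$ for which the local projections to the leaf spaces are Riemannian submersions, and lift everything to $\widetilde X$. A geodesic which is orthogonal to the leaves at one point is so everywhere, and it projects to geodesics of the local leaf spaces. We call such a geodesic horizontal. Write $L_y$ for the leaf through $y\in\widetilde X$, and put $d(x,y)=\dist(x,L_y)$.

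The function $d(\cdot,y)$ is basic. Indeed, a shortest geodesic from $x$ to the closed saturated set $\overline{L_y}$ is horizontal. If $x'$ is close to $x$ in the same plaque, the horizontal geodesic from $x'$ with the same transverse initial vector has the same local projections, and so ends in the same leaf. Thus the continuous function $d(\cdot,y)$ has a local maximum at every point of $L_x$, and is constant there. It follows that $d$ is a continuous pseudo-distance and that $d(\cdot,y)$ is $1$-Lipschitz on the local leaf spaces.

\smallskip
\textit{Claim:} $d$ is bounded.

\smallskip
\textit{Proof of the Claim.} Let $m$ be the real codimension of $\cG$ and $\Delta$ the Laplacian of the local leaf spaces. We first show that
\begin{equation}\label{eq:laplace}
\Delta d(\cdot,y)\leq\frac{m-1}{d(\cdot,y)}
\end{equation}
in the barrier sense wherever $d(\cdot,y)>0$. Let $c\colon[0,r]\to\widetilde X$ be a shortest unit speed geodesic from $\overline{L_y}$ to $x$. Choose an $m$-dimensional submanifold $\Sigma$ containing $c$ and transverse to the leaves. With the transverse metric, $\Sigma$ is Ricci-flat. The curve $c$ is a minimizing geodesic in $\Sigma$ because $d(\cdot,y)$ is $1$-Lipschitz there. Hence $c|_{[\varepsilon,r]}$ has no point conjugate to $c(\varepsilon)$. Near $x$, the function $\varepsilon+|\exp_{c(\varepsilon)}^{-1}(\cdot)|$ on $\Sigma$ is a smooth upper barrier for $d(\cdot,y)$, with Laplacian at most $(m-1)/(r-\varepsilon)$ at $x$. This proves \eqref{eq:laplace}.

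Suppose that $d$ is unbounded. Take shortest geodesics as above with lengths tending to infinity, and move their midpoints into a compact set by deck transformations. A subsequence converges to a horizontal geodesic $\gamma\colon\R\to\widetilde X$ with $d(\gamma(s),\gamma(t))=|s-t|$. The Busemann functions
$$b^\pm=\lim_{t\to\infty}\big(d(\cdot,\gamma(\pm t))-t\big)$$
are basic, and by \eqref{eq:laplace} they are superharmonic on the local leaf spaces. Their sum is nonnegative and vanishes on $\gamma$, so it vanishes identically by the minimum principle. Thus $b^+$ is harmonic, and in particular smooth. It is $1$-Lipschitz and decreases at unit speed along the rays asymptotic to $\gamma$, so $|\nabla b^+|=1$. By Bochner's formula $\nabla b^+$ is parallel. This contradicts the hypothesis and proves the Claim.

\smallskip
By the Claim, some compact ball $B\subset\widetilde X$ meets every leaf. By Molino's theorem \cite[Theorem 5.2]{Mol88}, the leaf closures in $X$ are the orbits of a locally constant sheaf of Lie algebras of transverse Killing fields. This sheaf is constant on $\widetilde X$. If $\xi$ is a global section of it, then $|\xi|^2$ is basic, so it attains its maximum in $B$. Bochner's formula reads $\frac12\Delta|\xi|^2=|\nabla\xi|^2$. By the maximum principle $\xi$ is parallel, hence zero. Therefore the leaves in $X$ are closed.

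The leaf space is then an orbifold $\cZ$ \cite[Proposition 3.7]{Mol88}. Let $\widetilde\cZ$ be its universal orbifold cover. The space $X\times_\cZ\widetilde\cZ$ is a covering space of $X$, and its projection to $\widetilde\cZ$ is open and proper. So we get a surjection $\widetilde X\to\widetilde\cZ$ which is constant on leaves. Its restriction to $B$ is still surjective. Hence $\widetilde\cZ$ is compact.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Finite \'etale covers of $X$ correspond to finite \'etale covers of $M$, and they preserve the hypotheses. We pass to such covers freely.

Let $f\colon M\to S$ be the Iitaka fibration. Its general fiber $F$ is $K$-trivial. Choose a resolution $\hat S\to S$ and a smooth projective modification $\hat X\to X$ which maps to $M$ and to $\hat S$. The fibration $h\colon\hat X\to\hat S$ is smooth over a dense open set $S^\circ$, which we shrink when needed. A general fiber $G$ of $h$ maps onto $F$ with rationally connected general fiber. Hence $\pi_1(G)\cong\pi_1(F)$ and $\Alb(G)\cong\Alb(F)$.

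\medskip
\textbf{Step 1}. We arrange that $\V$ is pulled back from $\hat S$.

The pullback of $V$ to $G$ is a subsheaf of the middle term of
$$0\to\cO_G^{\oplus\dim S}\to\Omega^1_{\hat X}|_G\to\Omega^1_G\to0.$$
Let $U$ be an irreducible summand of $\V|_G$. Its flat bundle has a nonzero map to $\cO_G$ or to $\Omega^1_G$. In the first case $U$ is trivial. In the second case $H^1(\pi_1(G),U^*)\neq0$, and $U$ has finite image by Lemma \ref{lem:finite}. So $\V|_G$ has finite monodromy.

By Selberg's lemma we may assume that the monodromy group of $\V$ is torsion-free. Then $\V|_G$ is trivial, and over $S^\circ$ the system $\V$ is the pullback of a local system $\V_S$ with the same monodromy group. Let $D\subset\hat S\setminus S^\circ$ be a prime divisor. A small loop around a component of $h^{-1}(D)$ which dominates $D$ is trivial in $\pi_1(\hat X)$, and it maps to a positive power of a small loop around $D$. So the monodromy of $\V_S$ around $D$ has finite order, and is therefore trivial. Hence $\V_S$ extends to $\hat S$.

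\medskip
\textbf{Step 2}. We embed $\V_S$ in the cohomology of the fibers of $h$.

A section of $\V_S$ over a ball $B\subset S^\circ$ is a closed holomorphic $1$-form on $h^{-1}(B)$. Taking its class on the fibers defines a morphism of local systems on $S^\circ$,
$$c\colon\V_S\to R^1h_*\C,$$
with image of type $(1,0)$. Since $\pi_1(h^{-1}(S^\circ))\to\pi_1(X)$ is surjective, the kernel of $c$ corresponds to a Hermitian flat subbundle $V_0\subset V\subset\Omega^1_X$.

A holomorphic $1$-form on $G$ with zero class is zero. So at a general point $V_0$ lies in the pullback of $\Omega^1_S$. For suitable $m$, this pullback is generically spanned by the differentials of the ratios of $m$-canonical forms on a resolution of $M$. By Proposition \ref{prop:PS}, $V_0=0$. Thus $c$ is injective.

\medskip
\textbf{Step 3}. We construct a surjective morphism from $M$ to an abelian scheme.

Let $\W\subset R^1h_*\Q|_{S^\circ}$ be the subsystem of invariants of $\ker(\pi_1(S^\circ)\to\pi_1(\hat S))$. By Step 1, $c(\V_S)\subset\W_\C$. The system $R^1h_*\Q|_{S^\circ}$ is semisimple, and its isotypic components are subvariations of Hodge structure \cite[\S4.2]{Del71}. As $\W$ is a sum of isotypic components, it is a polarized variation of Hodge structure of weight one. Its local monodromies are trivial, so its period map extends over $\hat S$ by the removable singularity theorem. We obtain a polarized abelian scheme $\hat{\mathcal{B}}\to\hat S$ with first cohomology $\W$.

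Over the generic point, $\hat{\mathcal{B}}$ is a quotient of the Albanese variety of the fiber of $h$. Choose a zero-cycle $z$ of positive degree on that fiber. The rule $x\mapsto(\deg z)[x]-z$ defines a rational map $\hat X\dashrightarrow\hat{\mathcal{B}}$ over $\hat S$, which identifies the first cohomology of the fibers of $\hat{\mathcal{B}}$ with $\W$. It contracts the rational curves in general fibers of $h$, so it factors through $M$. It is dominant because the Albanese morphism of $F$ is surjective.

After a finite \'etale cover of $\hat S$, and the induced covers of $X$ and $M$, we may assume that $\hat{\mathcal{B}}$ has a level $3$ structure. It is then pulled back from the universal family $\mathcal{B}_T\to T$ over a projective subvariety $T$ of a fine moduli space of polarized abelian varieties. This moduli space is covered by a bounded domain, so neither $T$ nor $\mathcal{B}_T$ contains a rational curve. A rational map from a variety with terminal singularities to a projective variety without rational curves is a morphism \cite[Corollary 1.7]{HM07}. So $M\dashrightarrow\mathcal{B}_T$ is a morphism.

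Let $M\to S'\to S\times T$ be the Stein factorization. The fibration $M\to S'$ has the same general fiber as $f$. With $\mathcal{B}=\mathcal{B}_T\times_TS'$, we get a surjective $S'$-morphism $u\colon M\to\mathcal{B}$ such that for general $s\in S'$,
\begin{equation}\label{eq:classes}
c(\V_{S,s})\subset u^*H^1(\mathcal{B}_s,\C).
\end{equation}

\medskip
\textbf{Step 4}. We apply Proposition \ref{prop:split} to $u$.

Taking a connected component, we obtain a finite \'etale cover $\cA=Y\times_{S'}\mathcal{B}$ of $M$, where $Y$ is a normal projective variety mapping onto $S'$. Let $p\colon\cA\to Y$ be the projection. By Step 2 and \eqref{eq:classes}, over a dense open subset of $Y$ the pullback of $\V$ is isomorphic to $p^{-1}\U$, for a subsystem $\U\subset R^1p_*\C$ of type $(1,0)$.

The fundamental group of a dense Zariski open subset of a normal variety surjects onto that of the variety. So $\U$ and this isomorphism extend over all of $Y$, and $\U$ remains of type $(1,0)$ by continuity. In particular $p$ has relative dimension at least $g$.

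Finally, every element of $\pi_1(X)$ has a positive power in $\pi_1(\cA)$. The eigenvalues of that power on $\V$ are eigenvalues of an automorphism of a stalk of $R^1p_*\mathbb{Z}$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The implication (iii)$\Rightarrow$(i) holds because nefness can be tested on a finite cover.

For (ii)$\Rightarrow$(iii), apply the preceding proof with $M=X$. The cover $\cA$ is smooth, hence so is $Y$. The local system of $V$ is pulled back from a local system $\V_Y$ on $Y$. Restricting forms to the fibers of $p$ gives a morphism $\V_Y\to R^1p_*\C$. A fiber of $p$ maps to the corresponding fiber of $\mathcal{B}$ by an isogeny. So this morphism is injective at a general point, by Step 2 and \eqref{eq:classes}, and hence everywhere. Identify $\V_Y$ with its image $\U$, which is a unitary part.

For a local section $v$ of $\U$, the corresponding section of $V\subset\Omega^1_\cA$ and the form $d\ell_v$ have the same restriction to every fiber of $p$. Their difference is a section of $p^*\Omega^1_Y$, so it equals $p^*\beta(v)$ for a local $1$-form $\beta(v)$ on $Y$. This proves (iii).

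For (i)$\Rightarrow$(ii) we use induction on the rank. A numerically flat bundle has a filtration by subbundles with Hermitian flat quotients \cite[Theorem 1.18]{DPS94}. Let $V_1\neq0$ be the first step, and apply (ii)$\Rightarrow$(iii) to it. The flat Hermitian form on $R^1p_*\C$ given by a polarization is definite on $\U$, so there is a flat projection $R^1p_*\C\to\U$. The composition
$$\Omega^1_\cA\to\Omega^1_{\cA/Y}\subset p^*(R^1p_*\C\otimes\cO_Y)\to p^*(\U\otimes\cO_Y)$$
splits the inclusion of the pullback of $V_1$. Taking the normalized trace under $\cA\to X$, we see that $V_1$ is a direct summand of $\Omega^1_X$. Hence $V=V_1\oplus V_2$, where $V_2\cong V/V_1$ is a numerically flat subbundle of $\Omega^1_X$ of smaller rank. By induction $V$ is Hermitian flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Assume (ii). The forms $v_a$ given by a local flat orthonormal frame of $V(\U,\beta)$ are closed. So the sum of $i\sum v_a\wedge\bar v_a$ and a K\"ahler form on $Z$ is a transverse K\"ahler form on the cover, and its trace is one for $\cF$. Also $c_1(N_\cF)=0$, since this holds on the cover. This proves (i). The fibers of $Z\times\cA\to Y$ have trivial canonical bundle and dimension at least the codimension of $\cF$, so $\kappa(X)\leq\dim Y\leq\dim\cF$.

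Now assume (i). We divide the proof of (ii) into four steps.

\medskip
\textbf{Step 1}. We separate the flat part of $N_\cF$ and construct $Z$.

Choose a Ricci-flat transverse K\"ahler form by Lemma \ref{lem:ricci}. Let $N_0\subset N_\cF$ be the subbundle whose pullback to $\widetilde X$ is spanned by the parallel sections, and let $N_1=N_0^\perp$. Both are parallel complex subbundles, hence holomorphic. So $N_\cF^*=V\oplus N_1^*$, where $V=N_0^*$ is a Hermitian flat subbundle of $\Omega^1_X$.

By the local de Rham decomposition of the leaf spaces, $\cG=\ker(T_X\to N_1)$ is a foliation with a Ricci-flat transverse K\"ahler form. It satisfies the hypothesis of Proposition \ref{prop:compact}. After a finite \'etale cover of $X$, it is therefore given by an orbifold submersion $\pi\colon X\to\cZ$ with connected fibers, where $\cZ$ is a compact simply connected Ricci-flat K\"ahler orbifold. If $N_1=0$, then $\cZ$ is a point and we go directly to the last paragraph of the proof.

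The canonical bundle of $\cZ$ is flat, so it is trivialized by a holomorphic volume form $\alpha$. In particular the isotropy groups contain no reflections. Let $Z$ be the underlying normal space, and $Z^\circ$ the locus of trivial isotropy. The complement of $Z^\circ$ has codimension at least two. The leaves, counted with multiplicities, define a finite map from $Z$ to a Chow variety of $X$, so $Z$ is projective.

\medskip
\textbf{Step 2}. We show that every fiber of the Iitaka fibration $f\colon X\to S$ maps onto $Z$.

We use the following theorem of Campana \cite{Cam23}, which rests on work of Taji \cite{Taj23}. If $X^\circ\to Z^\circ$ is a smooth projective morphism of smooth quasi-projective varieties, with connected fibers $X_z$ having semi-ample canonical bundle, then the logarithmic Kodaira dimensions satisfy
$$\bar\kappa(X^\circ)=\kappa(X_z)+\bar\kappa(Z^\circ).$$
It applies to $X^\circ=\pi^{-1}(Z^\circ)$, because $K_{X_z}=K_X|_{X_z}$. Every pluricanonical form on $Z^\circ$ is a constant multiple of a power of $\alpha$, so $\bar\kappa(Z^\circ)\leq0$. Hence for general $z$,
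$$\dim S=\kappa(X)\leq\bar\kappa(X^\circ)\leq\kappa(X_z)=\dim f(X_z).$$
So $f(X_z)=S$, and every fiber of $f$ meets the general $X_z$.

\medskip
\textbf{Step 3}. We split the smooth fibers of $f$.

Let $F$ be a fiber over the open set where $S$ and $f$ are smooth. Give $F$ a Ricci-flat K\"ahler metric. The form $\pi^*\alpha|_F$ is nonzero by Step 2, and parallel by the Bochner principle. So it has no zeros, and $F\to\cZ$ is an orbifold submersion whose relative tangent bundle is parallel. The orthogonal complement of this bundle is also parallel, hence holomorphic and integrable.

Since $F$ is compact, Ehresmann's theorem in the orbifold charts shows that each leaf of the complement is an orbifold covering of $\cZ$. As $\cZ$ is simply connected, the leaves map isomorphically onto it. Thus $\cZ=Z$ is a simply connected manifold with $K_Z\sim0$, and $F\cong Z\times F'$ over $Z$.

The resulting splitting of $T_F\to\pi^*T_Z|_F$ is the only one. Indeed, two splittings differ by an element of $H^0(Z,\Omega^1_Z)\otimes H^0(F',T_{F'})=0$.

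\medskip
\textbf{Step 4}. We extend the splitting to $X$.

By uniqueness and by cohomology and base change, the splittings of Step 3 come from an algebraic homomorphism $\pi^*T_Z\to T_{X/S}$ defined over a dense open subset of $S$. Its image is an integrable distribution whose leaves are sections of $\pi$. These sections are parametrized by a subvariety of the Hilbert scheme of $X$, and exactly one passes through a general point. So there is a birational map $X\dashrightarrow Z\times X_1$ over $Z$, with $X_1$ smooth and projective, which takes the general leaf to some $Z\times\{x_1\}$.

By Lemma \ref{lem:nodivisor}, this map is an open immersion outside codimension two. Hence the splitting $\pi^*T_Z\to T_X$ is regular outside codimension two, and so on all of $X$. Its image is integrable, being so on a dense open set. It is thus a flat holomorphic connection on the proper submersion $\pi$. Since $Z$ is simply connected, $X\cong Z\times X_z$, with $\pi$ the first projection. In particular $N_1^*=\mathrm{pr}_1^*\Omega^1_Z$.

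It remains to treat $V$. Since $Z$ is simply connected, $V=\mathrm{pr}_2^*V'$ for a Hermitian flat bundle $V'$ on $X_z$. The map $V\to\mathrm{pr}_1^*\Omega^1_Z$ vanishes because $H^0(Z,\Omega^1_Z)=0$. So $V'$ is a subbundle of $\Omega^1_{X_z}$. The variety $X_z$ is a smooth good minimal model, and Theorem \ref{thm:main2} gives a finite \'etale cover $\cA\to X_z$ on which $V'$ becomes $V(\U,\beta)$. The cover $Z\times\cA\to X$ satisfies (ii).
\end{proof}

\end{document}
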